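\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Lat}{\mathcal{S}^+_p(\mathcal{T}_c)}
\newcommand{\la}{\lambda}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{A Pascal rule for the integral TQFT of a one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Gilmer and Masbaum for the action
of the mapping class group of a one-holed torus in Integral TQFT. The proof
evaluates no trivalent graph and quotes no summation formula. It rests on a
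telescoping sum and a recurrence of Pascal type. It also shows that the sums
in the original formulas collapse: each nonzero matrix coefficient of the two
standard Dehn twists is a single product, and is a unit of the cyclotomic
ring. The identification of the induced representation over $\BF_p$ follows
in a few lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

Fix a prime $p\geq 5$ and a primitive $p$-th root of unity $q$, and put
$d=(p-1)/2$ and $h=1-q$. Let $\mathcal{T}_c$ be a torus carrying one banded
point of color $2c$, where $0\leq c\leq d-1$. Integral $SO(3)$-TQFT
\cite{GM1} assigns to $\mathcal{T}_c$ a free $\BZ[q]$-module $\Lat$ of rank
$d-c$, on which a central extension of the mapping class group of the
one-holed torus acts. The action is described by two operators $t$ and $t^*$,
which come from the Dehn twists about the meridian and the longitude.

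Gilmer and Masbaum \cite{GM2} found a basis $(Q'_n)$ of this lattice in which
$t$ is upper triangular and $t^*$ is lower triangular. Their main theorem
\cite[Theorem~4.8]{GM2} writes the matrix coefficients $a_{m,n}$ of $t$ and
$b_{n,m}$ of $t^*$ as explicit sums, in which the $l$-th term is a unit times
$h^l$. We reprove this theorem in full, and show in addition that
\begin{equation}\label{intro}
b_{n,m}=\qbin{n}{m}\,\gamma_{c+m,\,n-m}\qquad (m\leq n),
\end{equation}
where the first factor is a quantum binomial coefficient and the second is
the product \eqref{gamma} below. Both statements are contained in
Theorem~\ref{main}.

The proof in \cite{GM2} depends on three computations. The norms of the basis
vectors for the Hopf pairing are evaluated by means of a clasp formula from
\cite{M} and a tetrahedral coefficient. The expansion of the twisting element
$\omega_+$ is imported from \cite{BHMV1}. Finally, a multiplication table for
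the basis is established, and the resulting double sum is rearranged.

Here we proceed as follows. Only ratios of norms enter the theorem, and these
can be read off from the two leading coefficients of the basis vectors
(Section~\ref{sec.basis}). The other two computations are replaced by one
recurrence (Section~\ref{sec.matrices}). The numbers $\gamma_{k,r}$ form a
triangle obeying a Pascal rule, with the coefficients of $\omega_+$ on one
edge and the eigenvalues of the twist on another. This rule proves
\eqref{intro} and the twisting property of $\omega_+$ at the same time, and
iterating it gives the sums of \cite{GM2}. From TQFT we need only the three
standard facts (F1)--(F3) of Section~\ref{sec.basis}; no result proved in
\cite{GM2} is assumed. In Section~\ref{sec.modp} we reduce modulo $h$ and
recover \cite[Theorem~5.1]{GM2}. We do not discuss the higher genus bases of
\cite{GM2}, nor the absolute value of the norms, which the theorem does not
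involve.

Let us say which ideas come from earlier work. The basis, and the passage from
$t^*$ to $t$ by adjunction, are those of \cite{GM2}. We also keep the
orthogonality argument used there, which goes back to \cite{BHMV1}. Comparing
two leading coefficients is a standard device for orthogonal polynomials, and
it appears in skein theory in \cite[Section~2]{M}. Santharoubane \cite{S}
studied these same matrices through the curve operators of the meridian and
the longitude, which are bidiagonal in the basis $(Q'_n)$. Taking the norms
from \cite{GM2}, he obtained a recursion for the columns of $t$ and solved it
in the limit $A\to-1$. Lastly, in the theory of Leonard pairs and tridiagonal
pairs, Terwilliger \cite[Section~11]{T1}, \cite[Section~3]{T2}, \cite{T3}
expands operators with Gaussian eigenvalues in Newton bases, including bases
with a shifted starting point, by basic hypergeometric summation.
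Proposition~\ref{shift} is an identity of this known type, and we claim no
novelty for it as an identity. What we add is the observation that it yields
the whole theorem, together with a direct derivation.

\section{The orthogonal basis and the ratios of its norms}\label{sec.basis}

The Kauffman bracket variable is $A=-q^{d+1}$. It is convenient to write
$s=-A$, so that $s$ is a primitive $p$-th root of unity with $s^2=q$. Put
\[
\{n\}=s^n-s^{-n},\qquad \{n\}^+=s^n+s^{-n},\qquad
\la_k=-\{2k+2\}^+,\qquad \mu_k=s^{k(k+2)}.
\]
We use the factorials $\{n\}!=\{1\}\cdots\{n\}$ and
$\{n\}^+!=\{1\}^+\cdots\{n\}^+$, with empty products equal to $1$, and
$\{2n+1\}!!=\{1\}\{3\}\cdots\{2n+1\}$. For $0\leq m\leq n<p$, set
$\qbin{n}{m}=\{n\}!/(\{m\}!\{n-m\}!)$.

We write $u\sim v$ if $u/v$ is a unit of $\BZ[q]$. If $p\nmid n$, then
$1-s^n\sim h$ and $\{n\}\sim h$. Consequently $\{n\}^+=\{2n\}/\{n\}$ and
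$1+s^n=(1-s^{2n})/(1-s^n)$ are units, and so are the $\qbin{n}{m}$. Expanding
the products gives
\begin{equation}\label{trig}
\{i\}\{j\}=\{j+i\}^+-\{j-i\}^+,\qquad \{i\}\{j\}^+=\{j+i\}-\{j-i\},
\end{equation}
and in particular
\begin{equation}\label{diff}
\la_j-\la_i=-\{j-i\}\{i+j+2\}.
\end{equation}

Let $V=\Lat\otimes\BQ(q)$ and $D=d-c-1$. The space $V$ has the graph basis
$L_0,\dots,L_D$ (see \cite{BHMV2} and \cite[Proposition~3.2]{GM1}). Here $L_n$
is the core of the solid torus, colored $c+n$ and joined to the banded point
by an edge colored $2c$. We set $L_{-1}=0$. Let $y$ and $z$ be the operators
which add a meridian and a longitude, respectively, colored $1$ and pushed in
from the boundary. Let $t$ be the operator given by a positive full twist of
the solid torus. We use the following facts from \cite{BHMV2,MV}.

\begin{itemize}
\item[(F1)] $yL_n=\la_{c+n}L_n$ and $tL_n=\mu_{c+n}L_n$.
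\item[(F2)] For $0\leq n<D$, the vector $zL_n-L_{n+1}$ is a multiple of
$L_{n-1}$.
\item[(F3)] There is a non-degenerate bilinear form on $V$, the Hopf pairing,
such that $((zu,v))=((u,yv))$ and $((yu,v))=((u,zv))$ for all $u,v\in V$.
\end{itemize}

Indeed, (F1) records the effect of encircling or twisting a colored strand.
Statement (F2) is the fusion rule for the colors $1$ and $c+n$, that is,
Wenzl's recursion; the coefficient of $L_{n-1}$ will not be needed. The
pairing in (F3) is obtained by gluing two solid tori into $S^3$, matching the
banded points, and taking the bracket. Up to a nonzero constant it is the
duality pairing of the TQFT, so it is non-degenerate. The two adjunctions hold
because the gluing exchanges meridian and longitude.

\begin{de}[\cite{GM2}]
For $0\leq n\leq D+1$, let
\[
Q_n=\prod_{i=c}^{c+n-1}(z-\la_i)\,L_0,\qquad Q'_n=Q_n/\{n\}!\,.
\]
\end{de}

These vectors are called $Q_n^{(c)}$ and $Q_n^{\prime(c)}$ in \cite{GM2}. We
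omit $c$ from the notation throughout.

\begin{prop}\label{orth}
The vectors $Q_0,\dots,Q_D$ form an orthogonal basis of $V$, and $Q_{D+1}=0$.
The norms $N_n=((Q_n,Q_n))$, $0\leq n\leq D$, are nonzero, and
\begin{equation}\label{norm}
N_n=\{n\}\{2c+2n+1\}\{2c+n+1\}^+\,N_{n-1}\qquad(1\leq n\leq D).
\end{equation}
\end{prop}

\begin{proof}
Let $F_n$ be the span of $L_0,\dots,L_n$, with $F_n=0$ for $n<0$. Put
$\sigma_n=\la_c+\dots+\la_{c+n-1}$. By (F2) and induction on $n$,
\begin{equation}\label{lead}
Q_n\equiv L_n-\sigma_nL_{n-1}\pmod{F_{n-2}}\qquad(0\leq n\leq D).
\end{equation}
Hence $Q_0,\dots,Q_n$ is a basis of $F_n$. If $0\leq m<n\leq D+1$, then
$\prod_{i=c}^{c+n-1}(y-\la_i)$ kills $L_m$ by (F1). So (F3) gives
$((Q_n,L_m))=((L_m,Q_n))=0$, and $Q_n$ is orthogonal to $F_{n-1}$. By
non-degeneracy, $Q_{D+1}=0$ and $N_0,\dots,N_D$ are nonzero.

Now let $1\leq n\leq D$. From \eqref{lead} and (F1) we get
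\[
(y-\la_{c+n})Q_n\equiv(\la_{c+n}-\la_{c+n-1})\,\sigma_n\,Q_{n-1}
\pmod{F_{n-2}}.
\]
Since $Q_n=(z-\la_{c+n-1})Q_{n-1}$, orthogonality and (F3) give
\[
N_n=((zQ_{n-1},Q_n))=((Q_{n-1},yQ_n))
=(\la_{c+n}-\la_{c+n-1})\,\sigma_n\,N_{n-1}.
\]
By \eqref{diff}, $\la_{c+n}-\la_{c+n-1}=-\{1\}\{2c+2n+1\}$. By \eqref{trig},
$-\{1\}\la_i=\{2i+3\}-\{2i+1\}$, so the sum $\sigma_n$ telescopes:
\[
-\{1\}\sigma_n=\{2c+2n+1\}-\{2c+1\}=\{n\}\{2c+n+1\}^+.
\]
This proves \eqref{norm}.
\end{proof}

\begin{cor}\label{ratio}
For $0\leq m\leq n\leq D$, the ratio
$R_{n,m}=((Q'_n,Q'_n))/((Q'_m,Q'_m))$ is a unit of $\BZ[q]$, given by
\begin{align*}
R_{n,m}&=\prod_{j=m+1}^{n}\frac{\{2c+2j+1\}\{2c+j+1\}^+}{\{j\}}\\
&=\frac{\{m\}!\,\{2c+2n+1\}!!\,\{2c+n+1\}^+!}
{\{n\}!\,\{2c+2m+1\}!!\,\{2c+m+1\}^+!}\,.
\end{align*}
\end{cor}

\begin{proof}
The formula follows from \eqref{norm}. Each factor of the product is a unit,
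because $2c+2j+1\leq 2d-1<p$.
\end{proof}

\section{The matrices of the two twists}\label{sec.matrices}

For integers $k,r\geq0$ with $k+r\leq d-1$, define
\begin{equation}\label{gamma}
\gamma_{k,r}=\frac{(-1)^r\,s^{\,k(k+2r+2)+r(r+5)/2}}
{\prod_{j=k+1}^{k+r}(1+s^{2j+1})}\,.
\end{equation}
This is a unit, since $2j+1\leq 2d-1<p$. On two edges of the triangle we have
\[
\gamma_{k,0}=\mu_k,\qquad
\gamma_r:=\gamma_{0,r}=\frac{(-A)^{(r^2+5r)/2}}{\prod_{j=1}^r(A^{2j+1}-1)}\,.
\]
We also need the following polynomials in a variable $x$:
\[
P_{k,r}(x)=\frac1{\{r\}!}\prod_{i=k}^{k+r-1}(x-\la_i),\qquad
\omega_+(x)=\sum_{r=0}^{d-1}\gamma_r\,P_{0,r}(x).
\]

\begin{de}[\cite{GM2}]
Let $t^*=\omega_+(z)$. Define $a_{m,n}$ and $b_{n,m}$ by
\[
tQ'_n=\sum_{m=0}^Da_{m,n}Q'_m,\qquad t^*Q'_m=\sum_{n=0}^Db_{n,m}Q'_n.
\]
\end{de}

We shall see in \eqref{ty} that $t=\omega_+(y)$. A mapping class taking the
meridian to the longitude conjugates $y$ to $z$, and hence $t$ to $t^*$. So
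$t^*$ does represent the Dehn twist about the longitude.

We can now state the theorem. Part (ii), together with the triangularity in
part (i), is \cite[Theorem~4.8]{GM2}.

\begin{thm}\label{main}
Let $0\leq m,n\leq D$.

{\rm(i)} If $m>n$, then $a_{m,n}=b_{n,m}=0$. If $m\leq n$, then $a_{m,n}$ and
$b_{n,m}$ are units of $\BZ[q]$, and
\[
b_{n,m}=\qbin nm\gamma_{c+m,\,n-m},\qquad a_{m,n}=R_{n,m}\,b_{n,m}.
\]

{\rm(ii)} If $m\leq n$, then $b_{n,m}=\sum_{l=0}^{m+c}b_{n,m,l}$ and
$a_{m,n}=\sum_{l=0}^{m+c}a_{m,n,l}$, where
\begin{align*}
b_{n,m,l}&=C^l_{l+n-m,\,m+c}\,\frac{\gamma_{l+n-m}}{\{l+n-m\}!}\,
\frac{\{n\}!}{\{m\}!}\ \sim\ h^l,\\
a_{m,n,l}&=R_{n,m}\,b_{n,m,l}\ \sim\ h^l,
\end{align*}
and
\[
C^l_{i,j}=(-1)^l\frac{\{i\}!\,\{j\}!\,\{i+j+1\}!}
{\{i-l\}!\,\{j-l\}!\,\{i+j+1-l\}!\,\{l\}!}\,.
\]
\end{thm}

The proof is based on the following Pascal rule.

\begin{lem}\label{pascal}
If $k+r\leq d-2$, then
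$\ \gamma_{k+1,r}=\gamma_{k,r}-\{2k+r+3\}\,\gamma_{k,r+1}$.
\end{lem}

\begin{proof}
Put $u=s^{2k+3}$ and $w=s^{2k+2r+3}$, so that
$s^{2k+r+3}\{2k+r+3\}=uw-1$. By \eqref{gamma},
\[
\frac{\gamma_{k+1,r}}{\gamma_{k,r}}=\frac{w(1+u)}{1+w},\qquad
\frac{\gamma_{k,r+1}}{\gamma_{k,r}}=-\frac{s^{2k+r+3}}{1+w}\,.
\]
The claim therefore reads $w(1+u)=(1+w)+(uw-1)$.
\end{proof}

The rule says that the $k$-th row of the triangle lists the coefficients of
the Newton expansion of $\omega_+$ starting at $\la_k$:

\begin{prop}\label{shift}
For $0\leq k\leq d-1$, we have
\[
\omega_+\equiv\sum_{r=0}^{d-1-k}\gamma_{k,r}P_{k,r}\pmod{M_k},
\qquad\text{where }\ M_k=\prod_{i=k}^{d-1}(x-\la_i).
\]
\end{prop}

\begin{proof}
For $k=0$ this is the definition of $\omega_+$. Assume it for some
$k\leq d-2$. We have $P_{k,0}=P_{k+1,0}=1$, and for $r\geq1$, \eqref{diff}
gives
\[
P_{k,r}-P_{k+1,r}=\frac{\la_{k+r}-\la_k}{\{r\}}\,P_{k+1,r-1}
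=-\{2k+r+2\}\,P_{k+1,r-1}.
\]
Substitute this into the sum. For $r\leq d-2-k$, the coefficient of
$P_{k+1,r}$ becomes $\gamma_{k,r}-\{2k+r+3\}\gamma_{k,r+1}$, which is
$\gamma_{k+1,r}$ by Lemma~\ref{pascal}. The remaining polynomial
$P_{k+1,d-1-k}$ and the modulus $M_k$ are both multiples of $M_{k+1}$. So the
congruence holds for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Take $k=c+m$ in Proposition~\ref{shift}, put $x=z$, and apply both sides
to $Q'_m$. We have $M_k(z)Q_m=Q_{D+1}=0$ and
$P_{k,r}(z)Q'_m=\qbin{m+r}{m}Q'_{m+r}$. Therefore
\[
t^*Q'_m=\sum_{r=0}^{D-m}\qbin{m+r}{m}\gamma_{c+m,r}\,Q'_{m+r},
\]
which is the assertion about $b_{n,m}$.

Next put $x=\la_k$ in Proposition~\ref{shift}. This gives
$\omega_+(\la_k)=\gamma_{k,0}=\mu_k$ for $0\leq k\leq d-1$, so by (F1)
\begin{equation}\label{ty}
t=\omega_+(y).
\end{equation}
By (F3), it follows that $((tQ'_n,Q'_m))=((Q'_n,t^*Q'_m))$. By orthogonality,
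this says
\[
a_{m,n}\,((Q'_m,Q'_m))=b_{n,m}\,((Q'_n,Q'_n)).
\]
The assertion about $a_{m,n}$ now follows from Corollary~\ref{ratio}. For
$m\leq n$, all the factors in the two formulas are units.

(ii) Iterating the Pascal rule expresses every entry of the triangle in terms
of the edge $k=0$:
\begin{equation}\label{sum}
\gamma_{k,r}=\sum_{l=0}^k(-1)^l\qbin kl
\frac{\{k+r+l+1\}!}{\{k+r+1\}!}\,\gamma_{r+l}.
\end{equation}
This is trivial for $k=0$. To pass from $k$ to $k+1$, insert \eqref{sum} for
$\gamma_{k,r}$ and $\gamma_{k,r+1}$ into Lemma~\ref{pascal}. For
$0\leq l\leq k+1$, the coefficient of $(-1)^l\gamma_{r+l}$ is
\[
\qbin{k+1}{l}\frac{\{k+r+l+1\}!}{\{k+r+2\}!}\cdot
\frac{\{k+1-l\}\{k+r+2\}+\{l\}\{2k+r+3\}}{\{k+1\}}\,.
\]
By \eqref{trig}, the last numerator equals
\[
\{2k+r+l+3\}^+-\{r+l+1\}^+=\{k+1\}\{k+r+l+2\},
\]
which completes the induction.

Now take $k=m+c$ and $r=n-m$, and multiply \eqref{sum} by $\qbin nm$. The left
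side becomes $b_{n,m}$, by (i). The $l$-th term on the right becomes
\[
(-1)^l\frac{\{k\}!\,\{k+r+l+1\}!}{\{r\}!\,\{k-l\}!\,\{k+r+1\}!\,\{l\}!}\,
\frac{\{n\}!}{\{m\}!}\,\gamma_{r+l}=b_{n,m,l}.
\]
This is a unit times $\{k+r+2\}\cdots\{k+r+l+1\}$, and the latter product is
$\sim h^l$ because $k+r+l+1\leq 2d-1<p$. Multiplying by the unit $R_{n,m}$
gives the statements about $a_{m,n}$.
\end{proof}

\section{The representation over $\BF_p$}\label{sec.modp}

In this section we need one more fact, from \cite[pp.~822 and~837]{GM1}: the
vectors $h^{-n}(z+2)^nL_0$, $0\leq n\leq D$, form a $\BZ[q]$-basis of $\Lat$.
Since $2+\la_i=-\{i+1\}^2$ is divisible by $h$ and $\{n\}!\sim h^n$, the
vectors $Q'_0,\dots,Q'_D$ are obtained from this basis by a triangular matrix
over $\BZ[q]$ with units on the diagonal. So they too form a basis of $\Lat$,
as observed in \cite{GM2}, and we may reduce Theorem~\ref{main} modulo $h$.

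Let $H_D$ be the space of homogeneous polynomials of degree $D$ in $X,Y$ over
$\BF_p=\BZ[q]/(h)$. In the usual action of $SL(2,\BF_p)$ on $H_D$, the
generators $T=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and
$T^*=\left[\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right]$ act by the
substitutions $(X,Y)\mapsto(X,X+Y)$ and $(X,Y)\mapsto(X-Y,Y)$. We now recover
the identification of \cite[Theorem~5.1]{GM2}, using the normalization of
\cite{S}.

\begin{cor}
Put $w_n=2^n\binom Dn\in\BF_p^\times$. The isomorphism
\[
\Lat/h\Lat\longrightarrow H_D,\qquad Q'_n\longmapsto w_nX^{D-n}Y^n,
\]
carries $t$ to $T$ and $t^*$ to $T^*$.
\end{cor}

\begin{proof}
Modulo $h$ we have $s\equiv1$, $\{j\}/\{1\}\equiv j$, $\{j\}^+\equiv2$ and
$\gamma_{k,r}\equiv(-2)^{-r}$. Also $2c+2j+1=p-2(D+1-j)$, so
Corollary~\ref{ratio} gives
$R_{n,m}\equiv(-4)^{n-m}\binom Dn/\binom Dm$. For $m\leq n$,
Theorem~\ref{main}(i) therefore gives
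\[
a_{m,n}\equiv\binom nm\frac{w_n}{w_m},\qquad
b_{n,m}\equiv(-2)^{m-n}\binom nm=(-1)^{n-m}\binom{D-m}{n-m}\frac{w_m}{w_n}\,.
\]
By the binomial theorem, these are the matrix coefficients of $T$ and $T^*$ in
the basis $(w_nX^{D-n}Y^n)$.
\end{proof}

\end{document}
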